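\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sH}{\mathcal H}
\newcommand{\uM}{\underline{M}}
\newcommand{\KMW}{K^{\rm MW}}
\newcommand{\Nis}{{\rm Nis}}
\newcommand{\Zar}{{\rm Zar}}
\newcommand{\Fil}{{\rm Fil}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
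\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}:}

\begin{document}

\title[Gersten resolutions for Milnor-Witt cycle modules]{Gersten resolutions for arbitrary Milnor-Witt cycle modules over a Dedekind scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14C17; 14C35; 14F42}
\keywords{Cycle modules; Milnor-Witt K-theory; Gersten complex}

\begin{abstract}
Balwe, Hogadi and Pawar proved local acyclicity and strict $\A^1$-invariance for those Milnor-Witt cycle modules over an excellent DVR which satisfy an additional axiom R5. We treat all Milnor-Witt cycle modules over an excellent Dedekind scheme. The Gersten complex need not be a resolution, but we show that it has a canonical subcomplex which is one, and that the quotient is the Gersten complex of a cycle module on the closed fibres. This computes the failure of local acyclicity and gives a necessary and sufficient condition for it, strictly weaker than R5. It also shows that strict $\A^1$-invariance holds with no extra axiom. The last statement fails over every regular excellent base of dimension at least two.
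\end{abstract}

\maketitle

\section{Introduction}

Milnor-Witt cycle modules (MW-cycle modules, for short) are Feld's quadratic refinement \cite{Feld} of the cycle modules of Rost \cite{Rost}. Such a module $M$ attaches to a smooth scheme $X$ and a graded line bundle $\sL$ a Gersten complex $C^\bullet(X,M,\sL)$, with cohomology groups $A^p(X,M,\sL)$, and a Nisnevich sheaf $\uM\colon U\mapsto A^0(U,M,\sL)$. Over a field the complex resolves the sheaf, and so the sheaf is strictly $\A^1$-invariant.

Over an excellent DVR the complex need not be a resolution \cite[Example 2.9]{BHP}. For this reason Balwe, Hogadi and Pawar impose an axiom R5: for any finite set of distinct horizontal valuations $v_i$ on a field $F$, the residue map $M(F,*)\to\bigoplus_iM(\kappa(v_i),*)$ is surjective. Assuming R5, they prove that the Gersten complex of an essentially smooth semi-local scheme is exact in positive degrees, and that $\uM$ is strictly $\A^1$-invariant \cite[Theorems 1.1 and 1.3]{BHP}. Our aim is to determine what happens without R5. In the next three theorems, $s$ runs over the closed points of the base.

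\begin{theorem}[Gersten resolution]\label{main}
Let $S$ be an excellent Dedekind scheme and $M$ any MW-cycle module over $S$. Let $X$ be a connected essentially smooth $S$-scheme with a graded line bundle $\sL$. There is a canonical exact sequence of complexes
\begin{equation}\label{ses}
0\to\widetilde C^\bullet(X,M,\sL)\to C^\bullet(X,M,\sL)\to\bigoplus_sC^\bullet(X_s,Q_s,\sL)[-1]\to0
\end{equation}
with the following properties.
\begin{enumerate}
\item $Q_s$ is a MW-cycle module, a quotient of the restriction of $M$ to the fields over $s$. It depends on $(X,\sL)$ only through one integer.
\item $\widetilde C^\bullet(-,M,\sL)$ is a resolution of $\uM$ by acyclic Nisnevich sheaves. In particular, $H^p_\Nis(X,\uM)=H^p(\widetilde C^\bullet(X,M,\sL))$ for all $p$.
\end{enumerate}
\end{theorem}

The subcomplex is explicit (Definition \ref{tilde}). For semi-local schemes we obtain the following.

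\begin{theorem}[Local acyclicity]\label{local}
In Theorem \ref{main}, let $X$ be semi-local with function field $F$, and let $\xi_1,\dots,\xi_l$ be the generic points of the fibres $X_s$.
\begin{enumerate}
\item $A^p(X,M,\sL)=0$ and $H^p_\Nis(X,\uM)=0$ for $p\geq2$.
\item $A^1(X,M,\sL)$ is the image of $\bigoplus_sA^0(X_s,M,\sL)$ in the cokernel of
\begin{equation}\label{r5sm}
M(F,*)\xrightarrow{(\partial_{\xi_i})}\bigoplus_{i=1}^lM(\kappa(\xi_i),*),
\end{equation}
and there is an exact sequence
$$0\to H^1_\Nis(X,\uM)\to A^1(X,M,\sL)\to\bigoplus_sA^0(X_s,Q_s,\sL)\to0.$$
If $X$ is henselian local, the first term is zero.
\item The Gersten complex is exact in degrees $\geq1$ for all such $(X,\sL)$ if and only if \eqref{r5sm} is always surjective.
\item It is exact in degrees $\geq 1$ for all henselian local $X$ and all $\sL$ if and only if, for every $s$ and every finitely generated separable extension $E/\kappa(s)$, the groups $M(E,*)$ are generated by corestrictions of residues at horizontal valuations.
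\end{enumerate}
\end{theorem}

The condition in (3) is R5 for the valuations which come from closed fibres of smooth schemes. It is pointed out in \cite[\S1]{BHP} that R5 refers to other fields as well. Example \ref{weaker} shows that R5 is indeed strictly stronger. For $\A^1$-invariance no condition is needed.

\begin{theorem}[Strict $\A^1$-invariance]\label{a1}
Let $M$ be any MW-cycle module over an excellent Dedekind scheme $S$, and let $X$ be a smooth $S$-scheme with a graded line bundle $\sL$. For $\tau\in\{\Nis,\Zar\}$ and all $p\geq0$, pull-back is an isomorphism
$$H^p_\tau(X,\uM)\xrightarrow{\ \sim\ }H^p_\tau(\A^1_X,\uM).$$
On the right, $\uM$ is formed with the twist $\sL\otimes(\omega^\vee_{\A^1_X/X},-1)$.
\end{theorem}

The bound on the dimension of the base is optimal.

\begin{theorem}\label{sharp}
Over every regular excellent scheme of dimension $\geq2$ there is a MW-cycle module for which the conclusion of Theorem \ref{a1} fails with $\tau=\Nis$ and $p=2$.
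\end{theorem}

The main new tool is a filtration on the values of $M$ at fields over $s$. Its middle step $N$ is generated by residues coming from the generic fibre. We cannot divide by $N$ directly, since there is no reason for it to be stable under further residues. However, it is stable under multiplication by a symbol $[u]$ followed by a residue (Lemma \ref{key}). This is enough to extend each graded piece of $N$ to a cycle submodule.

\begin{remark}[Earlier work]
Theorem \ref{inj} below, which holds over a base of any dimension, is proved by Quillen's method \cite{Quillen} in the relative form due to Bloch \cite{Bloch} and Gillet--Levine \cite{GL}. We follow its adaptations in \cite{Rost, Lueders, BHP}, from the last of which we also take the use of functions congruent to $1$ at unwanted valuations. For cohomology theories represented by motivic spectra, Druzhinin, Kolderup and {\O}stv{\ae}r \cite{DKO2} proved that Cousin complexes of essentially smooth local schemes are exact above the dimension of the base, and are exact on each fibre. So the vanishing of $A^p$ for $p\geq2$ is known in that setting, and our contribution concerns $A^1$ and the cohomology of $\uM$. The invariance theorems of \cite{DKO1,DKO2} apply to presheaves which are already local for the trivial fibre topology. For a cycle module this means the whole Gersten complex, rather than the sheaf $\uM$.

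D\'eglise, Feld and Jin \cite{DFJ} develop MW-cycle modules over general bases, and single out the locally acyclic ones as a special class \cite[Definition 6.1.3]{DFJ}. Proposition \ref{hens} is modelled on Voevodsky's injectivity argument for presheaves with transfers \cite{Voe}. Theorem \ref{sharp} is inspired by Ayoub's counterexample over a normal surface \cite{Ayoub}. Finally, $\KMW$ satisfies R5 \cite[Theorem 1.4]{BHP}, and we claim nothing new for that module.
\end{remark}

\section{Preliminaries on cycle modules over a base}

Let $S$ be a connected, separated, regular, excellent scheme of finite dimension. We use the definitions of \cite[\S2]{BHP}, and the names R1a, \dots, R4a, (FD), (C) given there to the axioms. Fields are finitely generated over $S$. A \emph{valuation} is a discrete valuation whose ring is essentially of finite type over $S$. For a point $x$ over $s\in S$, we take the integer in the twist $\Lambda_x$ to be
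$$\delta(x)=\trdeg(\kappa(x)/\kappa(s))-\dim\sO_{S,s}.$$
It is preserved by quasi-finite maps and drops by one along immediate specializations.

An \emph{essentially smooth} scheme is a noetherian limit of smooth $S$-schemes with affine \'etale transition maps. All constructions are extended to such schemes, and to schemes of finite type over them, by passing to the colimit.

\begin{notation}
Put $M_m(E)=M(E,(E,m))$ and $M(E)=\bigoplus_mM_m(E)$. A basis of $L$ identifies $M(E,(L,m))$ with $M_m(E)$. By R4a, a change of basis acts through some $\langle a\rangle=1+\eta[a]$. We write $\alpha\doteq\beta$ if $\alpha=\pm\langle a\rangle\beta$ for a unit $a$. All subgroups considered below are stable under these operations, so we omit twists when no confusion can arise. We write $\res$ and $\cores$ for the maps D1 and D2.
\end{notation}

Let $v$ be a valuation on $F$ with uniformizer $\varpi$. Axioms R3e and R3d give
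\begin{align}
\partial_v([u]\gamma)&\doteq[\bar u]\,\partial_v\gamma&&\text{for }u\in\sO_v^\times,\label{unit}\\
\partial_v([\varpi]\res_{F/E}\beta)&\doteq\res_{\kappa(v)/E}\beta&&\text{if $v$ is trivial on $E\subset F$.}\label{spec}
\end{align}
In particular $\partial_v([u]\gamma)=0$ if $\bar u=1$. We also use the following standard facts; see \cite[Proposition 2.8, Lemmas 2.15 and 3.1]{BHP}, \cite[\S\S2--4, 8]{Rost}, \cite[\S\S4--9]{Feld} and \cite[\S1]{DFJ}.

\begin{proposition}\label{basic}
Let $M$ be a MW-cycle module over $S$.
\begin{enumerate}
\item The differential $d$ commutes with finite push-forward and with smooth pull-back. For a global unit $u$ one has $d([u]c)\doteq[u]\,dc$.
\item Let $q\colon Z\to Y$ be smooth of relative dimension one, with a section $\sigma$ whose ideal is generated by $t$. For a chain $c$ on $Y$, the part of $d([t]q^*c)$ lying on $\sigma(Y)$ is $\doteq\sigma_*c$.
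\item For $X$ essentially of finite type over $S$, pull-back to $\A^1_X$ is a quasi-isomorphism of Gersten complexes.
\item For a regular proper curve over a field $E$ and a $0$-chain $\beta$ on it, with trivial $\sL$, one has $\sum_z\cores_{\kappa(z)/E}\partial_z\beta=0$, the sum being over the closed points.
\end{enumerate}
\end{proposition}

Our examples come from one construction. Milnor K-theory is a cycle module over $S$ \cite{Kato,Rost}, and hence a MW-cycle module on which $\eta$ acts by zero. We normalize residues by $\partial_v\{\varpi,u_2,\dots,u_m\}=\{\bar u_2,\dots,\bar u_m\}$.

\begin{lemma}\label{twist}
Let $f\in\sO(S)$. Put $M^f_m(E)=K^M_m(E)$ if $f\neq0$ in $E$, and $M^f_m(E)=K^M_{m+1}(E)$ otherwise. If $v$ is a valuation on $F$ with $f\neq0$ in $F$ and $f=0$ in $\kappa(v)$, replace $\partial_v$ by
$$\partial'_v(\gamma)=\partial_v(\gamma\cdot\{f\}).$$
Leave all other structure maps unchanged. Then $M^f$ is a MW-cycle module.
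\end{lemma}

\begin{proof}
Right multiplication by $\{f\}$ commutes with restriction, corestriction and left multiplication. This gives R3a, R3b and R3e. Axioms R3c and R3d only involve unchanged residues, and (FD) is clear. In (C), the only new case is that where $f$ is nonzero at the generic point and zero at the closed point. We have $\partial_v(\gamma\cdot\{f\})=\partial_v(\gamma)\cdot\{\bar f\}$ whenever $f$ is a unit at $v$. So the new double differential of $\gamma$ is the old double differential of $\gamma\cdot\{f\}$, which is zero.
\end{proof}

\section{A filtration over the closed points}

In this section $S$ is an excellent Dedekind scheme with function field $K$. We fix a closed point $s$, and put $R=\sO_{S,s}$, with uniformizer $\pi$ and residue field $\kappa$. A valuation $v$ on $F$ is called \emph{horizontal} if $F$ lies over $K$ and $\kappa(v)$ lies over $s$. The letters $E$, $E'$ denote fields over $\kappa$.

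\begin{definition}
Let $N(E)\subset M(E)$ be the graded subgroup generated by the elements $\cores_{\kappa(v)/E}\partial_v\gamma$. Here $v$ is a horizontal valuation on some field $F$, $\gamma\in M(F)$, and $E\to\kappa(v)$ is a finite extension over $\kappa$.
\end{definition}

Every $b\in\kappa(v)^\times$ lifts to a unit $\tilde b$, and $\langle b\rangle\partial_v\gamma=\partial_v(\langle\tilde b\rangle\gamma)$. Thus the definition is independent of the bases used to suppress twists.

\begin{lemma}\label{easy}
$N$ is stable under corestriction, under the action of $\KMW_*$, and under restriction along $E\to E(t)$.
\end{lemma}

\begin{proof}
The first assertion is R1b. The second follows from R2b and R3e by lifting elements of $E^\times$ to $\sO_v^\times$. For the third, use R1c, and R3a for the Gauss extension of $v$ to $F(t)$, which has ramification index one and residue field $\kappa(v)(t)$.
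\end{proof}

\begin{lemma}\label{key}
Let $w$ be a valuation on $E$, let $u\in E^\times$ and let $\alpha\in N(E)$. Then $\partial_w([u]\alpha)\in N(\kappa(w))$.
\end{lemma}

\begin{proof}
By R2b and R3b we may assume that $E=\kappa(v)$ and $\alpha=\partial_v\gamma$, with $v$ a horizontal valuation on $F$.

\step1 We construct a local domain $A\subset F$ of dimension two, essentially of finite type over $R$, with a prime $\mathfrak p$ such that $A_{\mathfrak p}=\sO_v$ and $A/\mathfrak p=\sO_w$.

Let $\sO\subset\sO_v$ be the inverse image of $\sO_w$. It is a valuation ring containing $R$, with $\sO_{\mathfrak m_v}=\sO_v$ and $\sO/\mathfrak m_v=\sO_w$. Both $\sO_v$ and $\sO_w$ are essentially of finite type over $R$. So there is a finitely generated $R$-subalgebra $B\subset\sO$ such that $\sO_v$ is a localization of $B$, and $\sO_w$ is a localization of the image of $B$. Let $A$ be the localization of $B$ at the centre of $\sO$, and let $\mathfrak p=A\cap\mathfrak m_v$. Since $A$ is catenary, it has dimension two.

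\step2 Only finitely many height one primes $\mathfrak q\neq\mathfrak p$ of $A$ contain $\pi$. Let $v_1,\dots,v_k$ be the valuations of $F$ centred at these primes. They are distinct from $v$. By weak approximation, there is $\tilde u\in F^\times$ with residue $u$ at $v$ and residue $1$ at every $v_j$. Put $\theta=[\tilde u]\gamma$. By \eqref{unit}, we have $\partial_v\theta\doteq[u]\alpha$ and $\partial_{v_j}\theta=0$. Let $\mathfrak m$ be the maximal ideal of $A$. Axiom (C) now reads
$$\partial_w\partial_v\theta=-\sum_{\mathfrak q\not\ni\pi}\partial^{\mathfrak q}_{\mathfrak m}\,\partial^{(0)}_{\mathfrak q}\theta.$$
For $\pi\notin\mathfrak q$, the map $\partial^{\mathfrak q}_{\mathfrak m}$ is by definition a sum of corestrictions of residues at horizontal valuations. Hence the right side lies in $N(\kappa(w))$.
\end{proof}

\begin{definition}
For $k\geq0$, let $\Fil^kM(E)$ be generated by the elements $\cores_{E'/E}([u_1]\cdots[u_k]\alpha)$ with $E'/E$ finite, $u_i\in E'^\times$ and $\alpha\in N(E')$. With indeterminates $t_i$, put
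$$\Fil^{-k}M(E)=\{\beta\in M(E)\ :\ [t_1]\cdots[t_k]\res\beta\in N(E(t_1,\dots,t_k))\}.$$
For $k=0$ both definitions give $N(E)$.
\end{definition}

The second formula imitates the usual contraction of a homotopy invariant sheaf.

\begin{proposition}\label{fil}
The subgroups $\Fil^k$, $k\in\mathbb Z$, form a decreasing filtration. They are stable under $\eta$, the $\langle a\rangle$, corestriction and restriction. Moreover,
$$[u]\,\Fil^k\subset\Fil^{k+1}\qquad\text{and}\qquad\partial_w\Fil^k\subset\Fil^{k-1}$$
for every $u\in E^\times$ and every valuation $w$ on $E$.
\end{proposition}

\begin{proof}
By Lemma \ref{easy}, R1 and R2, the filtration is decreasing and is stable under $\eta$, $\langle a\rangle$, corestriction and restriction along $E\to E(t)$. We omit $\res$ from the notation in Steps 1 and 2.

\step1 \emph{Multiplication by $[u]$.} For $k\geq0$ use R2b. Let $\beta\in\Fil^{-j-1}M(E)$ with $j\geq0$, so that $[t_0]\cdots[t_j]\beta\in N$. Let $w$ be the valuation $t_0=u$ on $E(t_1,\dots,t_j)(t_0)$. By \eqref{unit} and \eqref{spec},
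$$\partial_w\big([t_0-u][t_0][t_1]\cdots[t_j]\beta\big)\doteq[t_1]\cdots[t_j][u]\beta.$$
This lies in $N$ by Lemma \ref{key}. Thus $[u]\beta\in\Fil^{-j}$.

\step2 \emph{Residues for $k=-j\leq0$.} Let $\beta\in\Fil^{-j}M(E)$, and let $w'$ be the Gauss extension of $w$ to $E(t_0,\dots,t_j)$. Then $[t_1]\cdots[t_j]\beta\in N(E(t_0,\dots,t_j))$. By \eqref{unit} and R3a,
$$\partial_{w'}\big([t_0][t_1]\cdots[t_j]\beta\big)\doteq[t_0]\cdots[t_j]\,\partial_w\beta.$$
This lies in $N$ by Lemma \ref{key}. Thus $\partial_w\beta\in\Fil^{-j-1}$.

\step3 \emph{Residues for $k\geq1$.} By R3b it suffices to treat $x\alpha$ with $x\in\KMW_k(E)$ and $\alpha\in N(E)$. Let $\varpi$ be a uniformizer of $w$. The ring $\KMW_*(E)$ is generated by $\eta$, $[\varpi]$ and the $[a]$ with $a\in\sO_w^\times$. It is $\epsilon$-commutative with $\epsilon=-1-\eta[-1]$, and $[\varpi][\varpi]=[-1][\varpi]$; see \cite[\S3.1]{Morel}. So we may assume that $x=\eta^j[a_1]\cdots[a_{k+j-1}][u]$ with $j\geq 0$, $a_i\in\sO_w^\times$ and $u\in E^\times$. Then
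$$\partial_w(x\alpha)\doteq\eta^j[\bar a_1]\cdots[\bar a_{k+j-1}]\,\partial_w([u]\alpha),$$
which lies in $\Fil^{k+j-1}\subset\Fil^{k-1}$ by Lemma \ref{key}.

\step4 \emph{Restriction.} It remains to treat a simple algebraic extension $E'=E[t]/(P)$. By \eqref{spec}, $\res_{E'/E}\beta\doteq\partial_P([P]\res_{E(t)/E}\beta)$. The right side preserves $\Fil^k$ by the previous steps.
\end{proof}

\begin{definition}\label{Q}
Let $M_s$ be the cycle module which agrees with $M$ on fields over $s$ and is zero on other fields. For $n\in\mathbb Z$, define $N_s^{(n)}\subset M_s$ by
$$N^{(n)}_{s,m}(E)=\Fil^{m-n}M_m(E),\qquad\text{and put}\qquad Q_s^{(n)}=M_s/N_s^{(n)}.$$
By Proposition \ref{fil}, $N_s^{(n)}$ is stable under all the structure maps. Hence $N_s^{(n)}$ and $Q_s^{(n)}$ are MW-cycle modules. Note that $N_s^{(n)}$ agrees with $N$ in degree $n$.
\end{definition}

We next compare $N$ with residues on smooth schemes.

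\begin{lemma}\label{smooth}
Let $X$ be a connected smooth $S$-scheme with function field $F$. Let $\xi$ be a generic point of $X_s$, and put $E=\kappa(\xi)$ and $I(\xi)=\partial_\xi M(F)$.
\begin{enumerate}
\item $\Fil^1M(E)\subset I(\xi)\subset N(E)$.
\item For $\alpha\in N(E)$ there is a Nisnevich neighbourhood $(W,\xi')$ of $(X,\xi)$ with $\alpha\in I(\xi')$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step1 Consider a generator $\cores_{\kappa(v)/E}\partial_v\gamma$ of $N(E)$, with $v$ a valuation on $F'$. We show that we may take $F'$ finite over $F$, with $\sO_v$ dominating $\sO=\sO_{X,\xi}$ and inducing the given map $E\to\kappa(v)$.

\'Etale coordinates $t_1,\dots,t_r$ make $\sO$ essentially \'etale over $\sO_0=R[t_1,\dots,t_r]_{(\pi)}$. Lift the images of the $t_i$ in $\kappa(v)$ to $\sO_v$. These images are algebraically independent over $\kappa$, so we get a local homomorphism $\sO_0\to\sO_v$. Localize $\sO\otimes_{\sO_0}\sO_v$ at the kernel of its map to $\kappa(v)$. The result is a DVR which dominates $\sO$ and is unramified over $\sO_v$, with the same residue field. By R3a we may replace $\sO_v$ by this ring. The dimension formula gives $\trdeg_KF'=\trdeg_\kappa\kappa(v)=r$, so $F'/F$ is finite.

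\step2 By R2b, $\Fil^1M(E)$ is generated by elements $\cores_{\kappa(v)/E}([u]\partial_v\gamma)$ with $u\in\kappa(v)^\times$ and $v$ as in Step 1. Choose $\tilde u\in F'^\times$ with residue $u$ at $v$ and residue $1$ at the other extensions of $\xi$. By R3b and \eqref{unit}, our element is $\doteq\partial_\xi\cores_{F'/F}([\tilde u]\gamma)$. This proves (1), the second inclusion being clear.

\step3 Nisnevich neighbourhoods form a cofiltered system, so by R3a it suffices to prove (2) for a generator as in Step 1. The integral closure $B$ of $\sO$ in $F'$ is finite over $\sO$. Choose $(W,\xi')$ such that $B\otimes_\sO\sO_{W,\xi'}$ is a product of local rings. The factor belonging to $v$ is a DVR, finite over $\sO_{W,\xi'}$ and unramified over $\sO_v$ with the same residue field. Let $F''$ be its fraction field. Then $\xi'$ has exactly one extension to $F''$. By R3b and R3a,
$$\partial_{\xi'}\cores_{F''/\kappa(W)}\res_{F''/F'}\gamma=\cores_{\kappa(v)/E}\partial_v\gamma.\qedhere$$
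\end{proof}

\section{Local acyclicity}

The first result holds over a regular excellent base $S$ of any dimension.

\begin{theorem}\label{inj}
Let $U$ be an essentially smooth semi-local $S$-scheme. For each closed point of $U$, take the generic point of the component through it of its fibre over $S$. Let $U'$ be the semi-local scheme of $U$ at these generic points. For every MW-cycle module $M$ and every $p$, the map
$$A^p(U,M,\sL)\to A^p(U',M,\sL)$$
is injective.
\end{theorem}

\begin{proof}
By a limit argument, we may assume that $U$ is the semi-local scheme of a connected smooth affine $X$ at a finite set $T$, and that $T$ is the set of closed points of $U$. Let $r$ be the relative dimension of $X$. If $r=0$ then $U'=U$, so assume $r\geq1$.

\step1 Let $c$ be a cocycle whose class dies on $U'$. After subtracting a coboundary, $c$ has no component on $U'$. Shrink $X$ so that $c$ is a cocycle on $X$, and let $Y$ be its closed support. Then $Y$ contains no component of a fibre through a point of $T$. By Lemma \ref{quasifinite}, after further shrinking there is a smooth morphism $\psi\colon X\to\A^{r-1}_S$ which is quasi-finite on $Y$. We may also assume that $\omega_\psi$ and the line bundle underlying $\sL$ are trivial.

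\step2 Put $Z=Y\times_{\A^{r-1}_S}X$. The projection $q\colon Z\to Y$ is smooth of relative dimension one and has the diagonal section $\sigma$. The projection $Z\to X$ is quasi-finite. By Zariski's main theorem it factors as an open immersion $Z\subset\overline Z$ followed by a finite morphism $g\colon\overline Z\to X$. As $\sigma(Y)$ is finite over $X$, it is closed in $\overline Z$. It is therefore a Cartier divisor on $\overline Z$, disjoint from $B=\overline Z\setminus Z$.

Now base change along $U\to X$. The scheme $\overline Z_U$ is semi-local, so the ideal of $\sigma(Y)$ has a generator $t$. Multiplying by a unit, we arrange that $t=1$ on $B_U$.

\step3 View $[t]q^*c$ as a chain on $\overline Z_U$. Its differential vanishes on $Z_U\setminus\sigma(Y)$ by Proposition \ref{basic}(1), and on $B_U$ by \eqref{unit}. On $\sigma(Y)$ it is $\doteq\sigma_*c$ by Proposition \ref{basic}(2). Hence $d\,g_*([t]q^*c)=\pm\langle a\rangle c$ for a unit $a$ on $Y\times_XU$. Since $a$ lifts to a unit on $U$, the cocycle $c$ is a coboundary.
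\end{proof}

For the rest of this section $S$ is Dedekind, with function field $K$. We index $C^\bullet(X_s,M,\sL)$ by codimension in $X_s$. Thus $\bigoplus_sC^\bullet(X_s,M,\sL)[-1]$ is a subcomplex of $C^\bullet(X,M,\sL)$, with quotient $C^\bullet(X_K,M,\sL)$.

\begin{corollary}\label{cor}
Let $U$ be an essentially smooth semi-local $S$-scheme. For every MW-cycle module $M$:
\begin{enumerate}
\item $A^p(U,M,\sL)=0$ for $p\geq2$;
\item $A^p(U_s,M,\sL)=0$ and $A^p(U_K,M,\sL)=0$ for $p\geq1$;
\item the map $\bigoplus_sA^0(U_s,M,\sL)\to A^1(U,M,\sL)$ is surjective.
\end{enumerate}
\end{corollary}

\begin{proof}
The scheme $U'$ has dimension at most one, which gives (1). For (2), apply Theorem \ref{inj} to $M_s$ and to $M/\bigoplus_sM_s$. On $U'$, their Gersten complexes are concentrated in degree $1$ and degree $0$ respectively. Part (3) follows from $A^1(U_K,M,\sL)=0$.
\end{proof}

Lemma \ref{smooth}(2) kills an element of $N$ on a Nisnevich neighbourhood of the generic point of $X_s$. We need to kill it near an arbitrary point.

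\begin{proposition}\label{hens}
Let $X$ be smooth over $S$, let $x\in X_s$, and let $U$ be the henselization of $X$ at $x$. If the components of $\alpha\in A^0(X_s,M,\sL)$ lie in $N$, then the image of $\alpha$ in $A^1(U,M,\sL)$ is zero.
\end{proposition}

\begin{proof}
We may assume that $S=\Spec\sO_{S,s}$, that $X$ is affine of relative dimension $r$ with $X_s$ irreducible, and that the line bundle underlying $\sL$ is trivial. Let $\xi$ be the generic point of $U_s$, and let $I\subset M(\kappa(\xi))$ be the image of the residue map from the generic point of $U$. By Theorem \ref{inj} it suffices to show that $\res\alpha\in I$. For $r=0$ this is Lemma \ref{smooth}(2), so assume $r\geq1$.

\step1 Take $(W,\xi')$ as in Lemma \ref{smooth}(2), and $\gamma\in M(\kappa(W))$ with $\partial_{\xi'}\gamma=\alpha$. After shrinking $W$ around $\xi'$, we have $d\gamma=\alpha|_W$, and $W_s$ maps isomorphically onto $X_s\setminus Z$ for a closed subset $Z\subsetneq X_s$.

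By Lemma \ref{finite}, there is a finite map $X_s\to\A^{r-1}_\kappa\times\A^1_\kappa$, \'etale at $x$, such that $Z$ is finite over $\A^{r-1}_\kappa$. Lift its first $r-1$ coordinates to a map $X\to\A^{r-1}_S$. This map is smooth at $x$. Put
$$Y=X\times_{\A^{r-1}_S}U,$$
with projections $\rho\colon Y\to X$ and $q\colon Y\to U$. The map $\rho$ is essentially smooth. Its canonical bundle comes from the local scheme $U$, and we trivialize it. The map $q$ is smooth of relative dimension one along its diagonal section. Let $\Delta\subset Y_s$ be the special fibre of this section, and put $\beta=\rho^*\alpha\in A^0(Y_s,M)$.

\step2 Normalize $\A^{r-1}_\kappa\times\mathbb P^1_\kappa$ in the function field of $X_s$, and base change along the essentially smooth map $U_s\to\A^{r-1}_\kappa$. We get a normal scheme $\overline Y_s$, finite over $\mathbb P^1_{U_s}$, in which $Y_s$ is the complement of the ample divisor $H$ lying over $\infty$. Every component of $\overline Y_s$ meets $H$.

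The reduced closed subscheme
$$\Gamma=(\rho^{-1}(Z)\cup\Delta)\sqcup H$$
is finite over $U_s$, hence semi-local. So $\sO(mH-\Delta)$ and $\sO(mH)$ have generators on $\Gamma$, which we choose to agree on $H$. For $m\gg0$, Serre vanishing lets us lift them to global sections $a$ and $b$. Let $D$ be the union of the zero schemes of these two sections. It is disjoint from $\Gamma$. Being projective over $U_s$ and contained in the affine scheme $Y_s$, it is finite over $U_s$.

We regard $a$ and $b$ as functions on $Y_s$. The rational function $f=a/b$ takes the value $1$ along $H$. It is a unit on $Y_s\setminus(\Delta\cup D)$, and it generates the ideal of $\Delta$ near $\Delta$.

\step3 Apply Proposition \ref{basic}(4) to $[f]\beta$ on the fibre of $\overline Y_s$ over $\xi$. By \eqref{unit}, the points outside $\Delta\cup D$ contribute nothing, including those on $H$. The divisor $\Delta$ dominates $X_s$, so by \eqref{spec} its contribution is $\doteq\res\alpha$. Therefore
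\begin{equation}\label{recip}
\res\alpha\doteq\sum_{z\in D,\ q(z)=\xi}\cores_{\kappa(z)/\kappa(\xi)}\partial_z([f]\beta).
\end{equation}
As $U_s$ is henselian, $D$ is a disjoint union of henselian local schemes $D_c$, indexed by its closed points $c$. We show that the part of \eqref{recip} belonging to each $D_c$ lies in $I$.

\step4 Let $Y^h$ be the henselization of $Y$ at $c$. Since $\rho(c)\in X_s\setminus Z$, the map $Y^h\to X$ lifts to $W$. Thus $\beta=d\gamma$ on $Y^h$, where we keep the name $\gamma$ for its pull-back.

Lift $a,b$ to functions $\tilde a,\tilde b$ on $Y$. The scheme $V(\tilde a\tilde b)$ is quasi-finite over $U$ at $c$. Since $U$ is henselian, its local scheme $\widetilde D$ at $c$ is finite over $U$, and is the zero scheme of $\tilde a\tilde b$ in $Y^h$. The special fibre of $\widetilde D$ has support $D_c$. By \eqref{unit}, on $Y^h$ we have
$$d([\tilde a/\tilde b]\gamma)=\theta_s+\theta_D,$$
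where $\theta_s\doteq[f]\beta$ sits at the generic point of $Y^h_s$, and $\theta_D$ is a chain on $\widetilde D$. Hence $d\theta_D=-d\theta_s$.

The chain $d\theta_s$ is supported at the points of $D_c$ of codimension one in $Y^h_s$. These are the points $z\in D_c$ with $\delta(z)=\delta(\xi)$, that is, those above $\xi$. Pushing forward along the finite map $\widetilde D\to U$ gives $q_*\theta_D\in C^0(U,M)$ with
$$d(q_*\theta_D)\doteq\sum_{z\in D_c,\ q(z)=\xi}\cores_{\kappa(z)/\kappa(\xi)}\partial_z([f]\beta).$$
So this sum lies in $I$, as required.
\end{proof}

\begin{definition}\label{tilde}
Let $X$ be connected and essentially smooth over $S$. Put
$$\widetilde C^p(X,M,\sL)=\bigoplus_{x\in X_K^{(p)}}M(x,\sL)\ \oplus\ \bigoplus_s\bigoplus_{x\in X_s^{(p-1)}}\Fil^{1-p}M(x,\sL).$$
If $X$ has relative dimension $r$ and $\sL=(L,e)$, put $n=r+e-1$ and $Q_s=Q_s^{(n)}$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}]
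At a point $x\in X_s^{(p-1)}$ the group $M(x,\sL)$ has degree $n+1-p$. So the terms of $\widetilde C^\bullet$ over $s$ form the complex $C^\bullet(X_s,N_s^{(n)},\sL)[-1]$. The components of $d$ which go from $X_K$ to $X_s$ take values in $N=\Fil^0$, and $\Fil^0\subset\Fil^{1-p}$ for $p\geq1$. Thus $\widetilde C^\bullet$ is a subcomplex, and we have \eqref{ses} and (1).

Each term of $\widetilde C^\bullet$ is a direct sum of sheaves $i_{x*}G_x$, with $G_x$ a Nisnevich sheaf on $\Spec\kappa(x)$. Such sheaves have no higher cohomology. Since $\widetilde C^0=C^0$, the kernel of the first differential is $\uM$.

Now let $U$ be connected, essentially smooth and semi-local. By Corollary \ref{cor}(2) for $N_s^{(n)}$, the map $A^0(U_s,M)\to A^0(U_s,Q_s)$ is surjective. It factors through $A^1(U,M)$. Moreover $A^p(U,M)=0$ for $p\geq2$, and $A^p(U_s,Q_s)=0$ for $p\geq1$. The long exact sequence of \eqref{ses} therefore gives
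\begin{equation}\label{semiloc}
\begin{gathered}
H^p(\widetilde C^\bullet(U))=0\quad\text{for }p\geq2,\\
0\to H^1(\widetilde C^\bullet(U))\to A^1(U,M)\to\bigoplus_sA^0(U_s,Q_s)\to0.
\end{gathered}
\end{equation}

Suppose that $U$ is a henselization of $X$. If it lies over $K$, then $A^1(U,M)=0$. Otherwise its closed point lies over some $s$, and by Corollary \ref{cor}(3) every class in $A^1(U,M)$ comes from some $\alpha\in A^0(U_s,M)$. If this class dies in $A^0(U_s,Q_s)$, then $\alpha$ lies in $N$. Descend $\alpha$ to a smooth $S$-scheme and apply Proposition \ref{hens}: the class is zero. Hence $H^1(\widetilde C^\bullet(U))=0$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Part (1) follows from Corollary \ref{cor}(1), \eqref{semiloc} and Theorem \ref{main}. The Gersten complex of the scheme $X'$ of Theorem \ref{inj} is the map \eqref{r5sm}. So (2) follows from that theorem, Corollary \ref{cor}(3) and \eqref{semiloc}. Sufficiency in (3) follows from (1) and (2). Necessity follows by considering $X'$.

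For henselian local $X$ with closed point over $s$, we have
$$A^1(X,M,\sL)=A^0(X_s,Q_s,\sL)\subset M_n(\kappa(\xi_1))/N_n(\kappa(\xi_1)),$$
with equality if $X_s=\{\xi_1\}$. The fields which occur at generic points of closed fibres of smooth $S$-schemes are exactly the finitely generated separable extensions of the $\kappa(s)$. Varying $\sL$ realizes every $n$. This proves (4).
\end{proof}

\begin{example}\label{weaker}
Let $S=\Spec R$ for an excellent DVR $R$ with uniformizer $\pi$.

(1) Take the module $M^\pi$ of Lemma \ref{twist}. At a generic point $\xi$ of the closed fibre of a smooth scheme, $\partial'_\xi\{u_1,\dots,u_m\}=\pm\{\bar u_1,\dots,\bar u_m\}$ for units $u_i$. So $\partial'_\xi$ is surjective, and the Gersten complex of every essentially smooth \emph{local} scheme is exact in degrees $\geq1$. Yet R5 fails already for one valuation, since on $K_0^M=\mathbb Z$ the map $\partial'_v$ is multiplication by $v(\pi)$.

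(2) Let $R=\mathbb R[\pi]_{(\pi)}$. Let $M$ be the colimit of shifts of $M^\pi/2$ under multiplication by $\{-1\}$. Every element of $M(\kappa(\xi_1))$ is represented by a sum of symbols of positive length. Lift their entries to functions with residue $1$ at $\xi_2,\dots,\xi_l$. This shows that \eqref{r5sm} is always surjective. So the full conclusion of \cite[Theorem 1.1]{BHP} holds for $M$. On the other hand, $\{\pi\}=0$ modulo $2$ in $F=\mathbb R(\sqrt\pi)$. The residue map $M(F)\to M(\mathbb R)$ is therefore zero, whereas $M(\mathbb R)\neq0$. Thus R5 fails.
\end{example}

\section{Strict $\A^1$-invariance}

\begin{proof}[Proof of Theorem \ref{a1}]
We may assume that $X$ is connected.

\step1 \emph{The Nisnevich topology.} The twist on $\A^1_X$ is such that the integer $n$ of Definition \ref{tilde} is the same for $X$ and $\A^1_X$. So pull-back defines a morphism between the two sequences \eqref{ses}, with the same modules $Q_s$. By Proposition \ref{basic}(3) for $M$ and for the $Q_s$, it is a quasi-isomorphism on the middle and right terms. It is then one on the left term, and we conclude by Theorem \ref{main}(2).

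\step2 \emph{A Zariski resolution.} Define $B^\bullet(X)\subset C^\bullet(X,M,\sL)$ as follows. At points of $X_K$ take the whole group. At a generic point $\xi$ of $X_s$ take $I(\xi)$, as in Lemma \ref{smooth}. At a point of $X_s$ of codimension $p\geq2$ in $X$ take $\Fil^{2-p}$.

A point of $X_s^{(1)}$ lies on only one component of $X_s$. So (C) shows that the residues of elements of $I(\xi)$ lie in $N$. Together with Proposition \ref{fil}, this shows that $B^\bullet$ is a subcomplex. Its terms are flasque Zariski sheaves. By Lemma \ref{smooth}(1), it has a three-step filtration by subcomplexes with graded pieces
\begin{equation}\label{pieces}
\bigoplus_sC^\bullet(X_s,N_s^{(n-1)})[-1],\qquad\bigoplus_\xi\big(I(\xi)/\Fil^1\big)[-1],\qquad C^\bullet(X_K,M).
\end{equation}

Let $U$ be a local scheme of $X$. By Corollary \ref{cor}(2), $H^p(B^\bullet(U))=0$ for $p\geq2$, and each class in $H^1(B^\bullet(U))$ is represented by a cocycle lying in $I(\xi)$. Such a cocycle is a coboundary by Theorem \ref{inj}. Hence $B^\bullet(X)$ computes $H^*_\Zar(X,\uM)$.

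\step3 The two outer pieces of \eqref{pieces} are $\A^1$-invariant by Proposition \ref{basic}(3). Let $E=\kappa(\xi)$, and let $\xi'$ be the generic point of $\A^1_E$. It remains to show that
$$\res\colon I(\xi)/\Fil^1M(E)\to I(\xi')/\Fil^1M(E(t))$$
is bijective in degree $n$. Injectivity follows from Proposition \ref{fil}, since $\beta\doteq\partial_{t=0}([t]\res\beta)$.

Let $\beta\in I(\xi')$. By Step 2, its residues at the closed points of $\A^1_E$ lie in $N$. Proposition \ref{basic}(3), applied to $N_s^{(n-1)}$ and to $M$ over $E$, gives $\beta=\beta_1+\res\beta_0$ with $\beta_1\in\Fil^1M(E(t))$ and $\beta_0\in M(E)$. Then $\res\beta_0\in I(\xi')$. Let $U$ be the local scheme of $\A^1_X$ at the point $(\xi,0)$. By Theorem \ref{inj}, $\res\beta_0=d\gamma$ on $U$. The chain $d([t]\gamma)$ has two components: one is $\doteq[t]\res\beta_0$ at $\xi'$, and the other is some $\gamma_0$ at the generic point of $\{t=0\}$. Now (C) and \eqref{spec} give $\partial_\xi\gamma_0\doteq\beta_0$. So $\beta_0\in I(\xi)$, which proves surjectivity.
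\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $s\in S$ of codimension two, and regular parameters $x,y$ of $\sO_{S,s}$. Let $f=x(x-y^2)$, and let $M$ be the module $M^f$ of Lemma \ref{twist} over $\Spec\sO_{S,s}$. Extend it by zero to the other $S$-fields. This gives a MW-cycle module over $S$, because $\Spec\sO_{S,s}$ is stable under generization.

Let $A$ be the henselization of $\sO_{S,s}$ and $X=\Spec A$. Choose the twist so that $C^0$ is $K_1^M$ of the function field. Write $D_1=V(x)$ and $D_2=V(x-y^2)$, on $X$ and on schemes over $X$. Then $C^1$ has a summand $\kappa(D_i)^\times$ for $i=1,2$, and a summand $\mathbb Z$ for each other prime divisor. A pair $(u_1,u_2)$ of units on $D_1$ and $D_2$ is a cocycle. For a unit $u$ we have $du=(u^{-1}|_{D_1},u^{-1}|_{D_2})$.

\step1 Suppose that $H^2_\Nis(-,\uM)$ is $\A^1$-invariant on smooth $S$-schemes. Passing to the limit, we get $H^2_\Nis(\A^1_X,\uM)=H^2_\Nis(X,\uM)=0$. Let $\sH^1$ be the first Nisnevich cohomology sheaf of the Gersten complex. The hypercohomology spectral sequence and Proposition \ref{basic}(3) show that
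$$A^1(X,M)=A^1(\A^1_X,M)\to H^0(\A^1_X,\sH^1)$$
is surjective.

Let $t$ be the coordinate on $\A^1_X$. The cocycle $(1+ty,1)$ is defined on the open neighbourhood $\{1+ty\neq0\}$ of $\A^1_s$. Away from $\A^1_s$ the divisors $D_1$ and $D_2$ are disjoint, so there it is locally a coboundary. It therefore extends by zero to a global section of $\sH^1$. This section comes from a class in $A^1(X,M)$. Since $A$ is factorial, the class is represented by a pair $(a_1,a_2)$ with $a_i\in\kappa(D_i)^\times$.

\step2 Let $B$ be the henselian local ring of $\A^1_X$ at the generic point of $\A^1_s$. It is regular with parameters $x,y$. Over $B$, the cocycles $(1+ty,1)$ and $(a_1,a_2)$ differ by the coboundary of a rational function whose divisor lies in $D_1\cup D_2$. This function is $x^i(x-y^2)^ju$ with $u\in B^\times$. The first two factors come from $X$, so we absorb their coboundary into $(a_1,a_2)$. Thus
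$$1+ty=a_1u^{-1}\ \text{ on }D_1,\qquad1=a_2u^{-1}\ \text{ on }D_2.$$
In particular, $a_1$ and $a_2$ are units of $A/(x)$ and $A/(x-y^2)$ respectively. On $D_1\cap D_2=\Spec B/(x,y^2)$ we get $1+ty=a_1/a_2$, and the right side comes from $A$. Hence $(t-c)y\in(x,y^2)B$ for some $c\in A$. It follows that $t-c$ lies in the maximal ideal of $B$. This is impossible, since the residue of $t$ is transcendental over $\kappa(s)$.
\end{proof}

\section{Appendix}

We record the forms of Noether normalization used above. They are variants of lemmas in \cite{Quillen} and \cite{GL}, and allow finite and imperfect residue fields. Both rest on Nagata's substitution.

\begin{lemma}\label{nagata}
Let $k$ be a field, let $0\neq g\in k[x_1,\dots,x_m]$, and let $P\in k[x_m]$ be monic and nonconstant. For $e\gg0$ put $x_i'=x_i-P^{e^i}$, $1\leq i<m$. Then $g$ is a constant multiple of a monic polynomial in $x_m$ over $k[x_1',\dots,x_{m-1}']$.
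\end{lemma}

\begin{proof}
The monomial $x_1^{a_1}\cdots x_m^{a_m}$ becomes monic in $x_m$ of degree $a_m+\deg(P)\sum_{i<m}a_ie^i$. These degrees are distinct once $e$ exceeds all exponents occurring in $g$.
\end{proof}

\begin{lemma}\label{quasifinite}
Let $X$ be an affine smooth $S$-scheme of relative dimension $r\geq1$. Let $T\subset X$ be a finite set, no point of which specializes to another. Let $Y\subset X$ be closed and contain no component of a fibre through a point of $T$. After replacing $X$ by an affine neighbourhood of $T$, there is a smooth morphism $X\to\A^{r-1}_S$ which is quasi-finite on $Y$.
\end{lemma}

\begin{proof}
The semi-local ring of $T$ surjects onto $\prod_{x\in T}\sO_{X,x}/\mathfrak m_x^2$. So it contains functions $x_1,\dots,x_r$ whose differentials form a basis of $\Omega_{X/S}$ at each point of $T$. After shrinking, they define an \'etale map $X\to\A^r_S$.

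For $s$ in the image of $T$, the components of $Y_s$ which meet $T$ have dimension less than $r$. They therefore map into a hypersurface $V(g_s)\subset\A^r_{\kappa(s)}$. Apply Lemma \ref{nagata} with $P=x_r$ and one $e$ which works for all the $g_s$. The map $(x_i-x_r^{e^i})_{i<r}\colon X\to\A^{r-1}_S$ is smooth, and its restriction to $Y$ is quasi-finite at the points of $T\cap Y$. Quasi-finiteness is an open condition.
\end{proof}

\begin{lemma}\label{finite}
Let $V$ be an irreducible smooth affine scheme of dimension $r\geq1$ over a field $k$. Let $x\in V$, and let $Z\subsetneq V$ be closed. There is a finite map $V\to\A^{r-1}_k\times\A^1_k$, \'etale at $x$, such that $Z$ is finite over $\A^{r-1}_k$.
\end{lemma}

\begin{proof}
By specializing, we may assume that $x$ is closed. Choose $x_1,\dots,x_m$ such that $\sO(V)$ is finite over $k[x_1,\dots,x_m]$ and $dx_1,\dots,dx_r$ form a basis at $x$. If $m>r$, the $x_i$ satisfy a relation $g\neq0$. Apply Lemma \ref{nagata} with $P$ the square of the minimal polynomial of $x_m(x)$. Then $\sO(V)$ is finite over $k[x_1',\dots,x_{m-1}']$, and $dx_i'=dx_i$ at $x$. Repeating this, we reach $m=r$.

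The image of $Z$ now lies in a hypersurface of $\A^r_k$. A last application of Lemma \ref{nagata}, with $P=x_r$, gives an automorphism of $\A^r_k$ which makes this hypersurface finite over $\A^{r-1}_k$.
\end{proof}

\end{document}
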